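\documentclass[oneside]{amsart}
\usepackage[lmargin=30mm,rmargin=30mm,bmargin=25mm,tmargin=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\G{\mathcal{G}}
\newcommand\E{\mathds{E}}
\newcommand\p{\mathds{P}}
\newcommand\1{\mathds{1}}
\newcommand\cid{\xrightarrow{d}}
\newcommand\ov[1]{\overline{#1}}

\title[The concave majorant of a L\'evy process]{A short proof of the central limit theorem for the concave majorant of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bang, Gonz\'alez C\'azares and Mijatovi\'c found the joint limit law of five shape statistics of the concave majorant of a centred L\'evy process with finite variance: its length, number of long faces, supremum, time of supremum and final value. We give a short proof of their theorem under the same hypotheses. Starting from the stick-breaking representation, we compute the limit of the joint characteristic function directly. A convolution equation reduces the problem to one integral over the law of a single face, and a Taylor expansion evaluates that integral.
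\end{abstract}

\subjclass[2020]{60F05; 60G51}
\keywords{concave majorant, central limit theorem, stick-breaking process, L\'evy process}

\maketitle

\section{Introduction and main result}
\label{sec:intro}

The faces of the convex hull of a random walk or a L\'evy process have an explicit law, which makes it possible to study the geometry of the hull over long time intervals (see e.g.~\cite{AKMV,BGM,GM,PUB}). The purpose of this paper is to give a simpler proof of the main theorem of Bang, Gonz\'alez C\'azares and Mijatovi\'c~\cite{BGM}, which describes the fluctuations of the upper boundary of the hull when the variance is finite.

Consider a real-valued L\'evy process $X=(X_t)_{t\ge0}$ and a horizon $T>0$. The \emph{concave majorant} $C_T^\frown$ is the least concave function on $[0,T]$ that dominates the path of $X$. We write $\Upsilon_T^\frown$ for the length of its graph, $\ov C_T^\frown$ for its supremum and $\gamma_T^\frown$ for the first time at which it reaches the supremum. A \emph{maximal face} is the part of the graph above a maximal interval of linearity, and $H_T$ counts the maximal faces for which this interval has length at least~$1$. Set $x^+\coloneqq\max\{x,0\}$ and $\log^+x\coloneqq\log\max\{x,1\}$.

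\begin{theorem}[{\cite[Thm~1.1]{BGM}}]
\label{thm:main}
Suppose that $\E[X_1]=0$ and $\sigma^2\coloneqq\E[X_1^2]\in(0,\infty)$. Let $\nu$ be the L\'evy measure of $X$ and put $\Theta(T)\coloneqq\frac12\int_\R x^2\log^+(\min\{T,x^2\})\nu(dx)$. Then, as $T\to\infty$,
\begin{equation}
\label{eq:main}
\bigg(
\frac{\Upsilon_T^\frown-T-(\sigma^2/2)H_T+\Theta(T)}{\sqrt{\log T}},
\frac{H_T-\log T}{\sqrt{\log T}},
\frac{\ov C_T^\frown}{\sqrt T},
\frac{C_T^\frown(T)}{\sqrt T},
\frac{\gamma_T^\frown}{T}
\bigg)
\cid
\Big(\tfrac{\sigma^2}{\sqrt2}Z_1,Z_2,\sigma\ov B_1,\sigma B_1,\rho\Big).
\end{equation}
Here $Z_1$, $Z_2$ and $B$ are independent, $Z_1$ and $Z_2$ are standard normal, and $B$ is a standard Brownian motion whose maximum $\ov B_1$ over $[0,1]$ is attained at time $\rho$.
\end{theorem}

No moment beyond the second is assumed, and compound Poisson processes, with or without drift, are allowed. Adding $\sigma^2/2$ times the second coordinate to the first gives the limit with deterministic centering in~\cite[Cor.~1.2]{BGM}, whose variance is $3\sigma^4/4$.

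\subsection{Overview of the proof}
\label{subsec:overview}

Apart from textbook facts, we use one result, which is also the starting point of~\cite{BGM}. Take iid $\mathrm{U}(0,1)$ variables $(V_n)_{n\in\N}$, independent of $X$. The \emph{uniform stick-breaking process} $\ell=(\ell_n)_{n\in\N}$ is given by $L_0\coloneqq1$, $\ell_n\coloneqq V_nL_{n-1}$ and $L_n\coloneqq L_{n-1}-\ell_n$. Put
\[
t_n\coloneqq T\ell_n\qquad\text{and}\qquad \xi_n\coloneqq X_{TL_{n-1}}-X_{TL_n},\qquad n\in\N.
\]
Given $\ell$, the $\xi_n$ are independent and $\xi_n$ has the law of $X_t$ at $t=t_n$. The following is~\cite[Thm~11]{GM}, applied to $-X$.

\begin{theorem}[Stick-breaking representation]
\label{thm:SB}
For every L\'evy process $X$ and $T>0$, the function $C_T^\frown$ has the same law as the concave function on $[0,T]$ that starts at $0$ and is formed by arranging the segments with horizontal lengths $t_n$ and heights $\xi_n$, $n\in\N$, in order of non-increasing slope $\xi_n/t_n$.
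\end{theorem}

Since Theorem~\ref{thm:main} concerns laws only, we take $C_T^\frown$ to be this function from now on. Then
\begin{equation}
\label{eq:SB}
\big(\Upsilon_T^\frown-T,\ \ov C_T^\frown,\ C_T^\frown(T),\ \gamma_T^\frown\big)
=\sum_{n=1}^\infty\Big(\sqrt{t_n^2+\xi_n^2}-t_n,\ \xi_n^+,\ \xi_n,\ t_n\1_{\{\xi_n>0\}}\Big),
\end{equation}
and $H_T$ differs from $N_T\coloneqq\sum_n\1_{\{t_n\ge1\}}$ only because segments of equal slope merge.

With $N_T$ in place of $H_T$, every coordinate in~\eqref{eq:main} is a constant plus a sum over the segments. Hence the joint characteristic function equals $\E\prod_n g_T(\ell_n)$, up to a phase, for a deterministic function $g_T$. This function converges pointwise to the function $g$ associated in the same way with $(\sigma\ov B_1,\sigma B_1,\rho)$. The main observation (Lemma~\ref{lem:product}) is that, in this situation,
\begin{equation}
\label{eq:factor}
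\E\prod_{n=1}^\infty g_T(\ell_n)
=\exp\bigg(\int_0^1\big(g_T(s)-g(s)\big)\frac{ds}{s}\bigg)\,\E\prod_{n=1}^\infty g(\ell_n)+o(1).
\end{equation}
A second-order expansion of the integral (Lemma~\ref{lem:face}) produces the centering and the law of the two normal coordinates. Their independence from $B$ is the product form of~\eqref{eq:factor}.

\subsection{Connections with the literature}
\label{subsec:lit}

The central limit theorem for the length was first proved for random walks, by Alsmeyer, Kabluchko, Marynych and Vysotsky~\cite{AKMV}. They check the conditions of a limit theorem for triangular arrays by means of the summable rate of normal approximation of Friedman, Katz and Koopmans~\cite{FKK}. The proof in~\cite{BGM} runs such an argument conditionally on $\ell$, using a continuous-time version of that rate, which is derived in~\cite{BGM2} from the Berry--Esseen inequality. It also needs a coupling of the sticks with a Poisson process, a separate central limit theorem for $N_T$, an $L^1$ estimate for the random centering, and an approximation by finitely many faces to obtain the independence. None of these ingredients, including the result of~\cite{BGM2}, is used here.

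We do borrow the idea of removing the jumps larger than $\sqrt t$ from $X_t$, and bounding their effect by Fubini's theorem, from~\cite{BGM2}. Formula~\eqref{eq:laplace} below is the known Poisson description of the sticks at an exponential horizon, see~\cite[Cor.~2]{PUB} and~\cite{GM}. Transforms and integral equations of this kind for Poisson--Dirichlet processes appear in~\cite{Handa}. The factorisation~\eqref{eq:factor} is an elementary analogue of the structure theorem of Granville and Soundararajan~\cite[Thm~3]{GS} for mean values of multiplicative functions, in which the convolution equation~\eqref{eq:conv}, going back to Wirsing, also plays a central role. For random permutations, the use of such mean values to prove limit theorems is well established~\cite{Man,Zach}. Our contribution is to show that this method yields all of Theorem~\ref{thm:main} in one calculation.

The remaining section contains the proof, including proofs of the known formulas just mentioned.

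\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We prove the factorisation in Subsection~\ref{subsec:SB}, treat a single face in Subsection~\ref{subsec:face}, and combine the two in Subsection~\ref{subsec:proof}. Throughout, $X$ satisfies the hypotheses of Theorem~\ref{thm:main}, so that $\E[X_t^2]=\sigma^2t$ and $\int_\R x^2\nu(dx)\le\sigma^2$. The letter $K$ denotes a finite constant that may change from line to line. It may depend on the law of $X$ and on the fixed arguments of the characteristic function, but not on $s$, $t$ or $T$.

\subsection{Products over the stick-breaking process}
\label{subsec:SB}

The variable $-\log\ell_n$ is a sum of $n$ independent standard exponentials, and the densities of these sums add up to $1$ on $(0,\infty)$. This gives the standard formula
\begin{equation}
\label{eq:mean}
\E\sum_{n=1}^\infty h(r\ell_n)=\int_0^r h(t)\frac{dt}{t},\qquad\text{for $r>0$ and measurable $h\ge0$.}
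\end{equation}
In particular, $\E\sum_n|\xi_n|\le\int_0^T\sigma t^{-1/2}dt<\infty$, so the series in~\eqref{eq:SB} converge absolutely a.s.

Let $\G$ be the class of measurable $g:(0,\infty)\to\C$ with $|g|\le1$ and $\int_0^1|1-g(s)|s^{-1}ds<\infty$. By~\eqref{eq:mean}, the product $\prod_n g(r\ell_n)$ converges a.s. for $g\in\G$ and $r>0$.

\begin{lemma}
\label{lem:product}
Let $g_T,g\in\G$, $c_T\in\R$ and $\kappa\in\C$. Suppose that, as $T\to\infty$, we have $g_T\to g$ pointwise and
\[
\int_0^1\big(g_T(s)-g(s)\big)\frac{ds}{s}-ic_T\to\kappa.
\]
Then $e^{-ic_T}\,\E\prod_n g_T(\ell_n)\to e^\kappa\,\E\prod_n g(\ell_n)$.
\end{lemma}

\begin{proof}
Put $\phi(r)\coloneqq\E\prod_n g(r\ell_n)$. Then $|\phi|\le1$ and, by~\eqref{eq:mean}, $|1-\phi(r)|\le\int_0^r|1-g(s)|s^{-1}ds\to0$ as $r\downarrow0$. The sequence $(\ell_{n+1}/L_1)_{n\in\N}$ is a copy of $\ell$, independent of the uniform variable $L_1=1-\ell_1$. Conditioning on $L_1$ therefore gives
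\begin{equation}
\label{eq:conv}
r\phi(r)=\int_0^r g(r-s)\phi(s)\,ds,\qquad r>0.
\end{equation}
For the Laplace transforms, denoted by hats, this reads $\hat\phi'=-\hat g\hat\phi$. Moreover, $\theta\hat\phi(\theta)\to\phi(0+)=1$ as $\theta\to\infty$. Solving this linear differential equation, we get
\begin{equation}
\label{eq:laplace}
\theta\hat\phi(\theta)=e^{\Lambda(\theta)},\qquad\text{where}\quad
\Lambda(\theta)\coloneqq\int_0^\infty e^{-\theta s}\big(g(s)-1\big)\frac{ds}{s},\quad\theta>0.
\end{equation}

Define $\phi_T$ and $\Lambda_T$ from $g_T$ in the same way. For fixed $\theta>0$, the function $s\mapsto(e^{-\theta s}-\1_{\{s\le1\}})/s$ is integrable on $(0,\infty)$. By dominated convergence,
\[
\Lambda_T(\theta)-\Lambda(\theta)=\int_0^1\big(g_T(s)-g(s)\big)\frac{ds}{s}+o(1)=ic_T+\kappa+o(1).
\]
Thus~\eqref{eq:laplace} shows that the uniformly bounded functions $\psi_T\coloneqq e^{-ic_T}\phi_T-e^\kappa\phi$ satisfy $\hat\psi_T(\theta)\to0$ for every $\theta>0$. The exponentials $s\mapsto e^{-\theta s}$ span a dense subspace of $L^1(0,\infty)$, so $\int_0^\infty h(s)\psi_T(s)ds\to0$ for every $h\in L^1(0,\infty)$. Finally, \eqref{eq:conv} at $r=1$ yields
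\[
|\psi_T(1)|\le\bigg|\int_0^1 g(1-s)\psi_T(s)\,ds\bigg|+\int_0^1|g_T(s)-g(s)|\,ds\to0.\qedhere
\]
\end{proof}

\subsection{The contribution of a single face}
\label{subsec:face}

Fix $a,b\in\R$, which will be the Fourier variables of the first two coordinates in~\eqref{eq:main}. For $T\ge e$, $t>0$ and $x\in\R$, set
\begin{gather*}
u\coloneqq(\log T)^{-1/2},\qquad c_T\coloneqq u\big(b\log T-a\Theta(T)\big),\\
d(t,x)\coloneqq a\big(\sqrt{t^2+x^2}-t\big)+\big(b-\tfrac12a\sigma^2\big)\1_{\{t\ge1\}},\qquad D_t\coloneqq d(t,X_t).
\end{gather*}
Since $0\le\sqrt{t^2+x^2}-t\le\min\{|x|,x^2/(2t)\}$, we have
\begin{equation}
\label{eq:D}
\E|D_t|\le K\min\{\sqrt t,1\},\qquad t>0.
\end{equation}

\begin{lemma}
\label{lem:face}
As $T\to\infty$,
\[
\int_0^T\big(\E e^{iuD_t}-1\big)\frac{dt}{t}-ic_T\to-\frac{a^2\sigma^4}{4}-\frac{b^2}{2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, the integral over $(0,1)$ is $O(u)$. For $t\ge1$, write $X_t/\sqrt t=Y_t+J_t$, where $\sqrt t\,J_t$ is the sum of the jumps of $X$ on $[0,t]$ of magnitude greater than $\sqrt t$, minus the mean of this sum. By the L\'evy--It\^o decomposition~\cite[Thm~19.2]{Sato}, $Y_t$ and $J_t$ are independent and centred. Fubini's theorem gives
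\begin{equation}
\label{eq:J}
\int_1^\infty\E|J_t|\frac{dt}{t}\le2\int_1^\infty\int_{|x|>\sqrt t}|x|\,\nu(dx)\frac{dt}{\sqrt t}\le4\int_\R x^2\nu(dx)<\infty.
\end{equation}
By the L\'evy--Khintchine formula, $Y_t$ has variance $\sigma^2-\int_{|x|>\sqrt t}x^2\nu(dx)$, and its cumulant of order $k\ge3$ is $t^{1-k/2}\int_{|x|\le\sqrt t}x^k\nu(dx)$. The latter is at most $\int_\R x^2\min\{1,|x|/\sqrt t\}\nu(dx)$ in modulus, which tends to $0$. Hence each moment of $Y_t$ is bounded in $t\ge1$ and converges to the corresponding moment of $N(0,\sigma^2)$. It follows that $G_t\coloneqq b+a(Y_t^2-\sigma^2)/2$ satisfies
\begin{equation}
\label{eq:G}
\E G_t=b-\frac a2\int_{|x|>\sqrt t}x^2\nu(dx),\qquad
\lim_{t\to\infty}\E[G_t^2]=b^2+\frac{a^2\sigma^4}{2},\qquad
\E[|G_t|^3]\le K.
\end{equation}

We next replace $D_t$ by $G_t$. On $[0,\infty)$, the function $p(z)\coloneqq\sqrt{t^2+tz}-t$ is $\frac12$-Lipschitz and satisfies $|p(z)-z/2|\le z^2/(8t)$. Therefore
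\[
|D_t-G_t|=|a|\,\big|p\big((Y_t+J_t)^2\big)-\tfrac12Y_t^2\big|
\le|a|\Big(|Y_tJ_t|+\frac{Y_t^4}{8t}+\frac{J_t^2}{2}\Big).
\]
Now use $|e^{ix}-e^{iy}|\le\min\{2,|x-y|\}$, and apply $\min\{2,z\}\le\sqrt{2z}$ to the term containing $J_t^2$:
\[
\big|\E e^{iuD_t}-\E e^{iuG_t}\big|
\le u|a|\Big(\E|Y_t|\,\E|J_t|+\frac{\E[Y_t^4]}{8t}\Big)+\sqrt{u|a|}\,\E|J_t|
\le K\sqrt u\,\Big(\E|J_t|+\frac1t\Big).
\]
By~\eqref{eq:J}, the replacement changes the integral over $[1,T]$ by $O(\sqrt u)$.

Since $u^2=1/\log T$, Taylor's formula and the last bound in~\eqref{eq:G} give
\[
\int_1^T\big(\E e^{iuG_t}-1\big)\frac{dt}{t}
=iu\int_1^T\E G_t\,\frac{dt}{t}-\frac1{2\log T}\int_1^T\E[G_t^2]\frac{dt}{t}+O(u).
\]
The first term on the right equals $ic_T$, because $\int_1^T\1_{\{t<x^2\}}t^{-1}dt=\log^+(\min\{T,x^2\})$. By~\eqref{eq:G}, the second tends to $-b^2/2-a^2\sigma^4/4$.
\end{proof}

\subsection{Equal slopes and the proof of Theorem~\ref{thm:main}}
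\label{subsec:proof}

If the marginals of $X$ have no atoms, the slopes $\xi_n/t_n$ are a.s. distinct and $H_T=N_T$. The next lemma covers the general case.

\begin{lemma}
\label{lem:ties}
We have $\sup_{T\ge1}\E[|H_T-N_T|^{1/2}]<\infty$.
\end{lemma}

\begin{proof}
We first recall Esseen's bound on atoms~\cite{Esseen}. Choose $\delta>0$ such that $|\E e^{ivX_1}|\le e^{-\sigma^2v^2/4}$ for $|v|\le\delta$. The Fej\'er kernel $F(y)\coloneqq\delta^{-1}\int_{-\delta}^\delta(1-|v|/\delta)e^{ivy}dv$ is non-negative and $F(0)=1$. So, for all $x\in\R$ and $t>0$,
\begin{equation}
\label{eq:atoms}
\p(X_t=x)\le\E F(X_t-x)\le\delta^{-1}\int_\R e^{-t\sigma^2v^2/4}dv=Kt^{-1/2}.
\end{equation}

Let $M_T$ be the number of pairs $m<n$ with $t_m,t_n\ge1$ and $\xi_m/t_m=\xi_n/t_n$, and let $S_T\coloneqq\sum_nt_n\1_{\{t_n<1\}}$. The segments with $t_n\ge1$ have at least $N_T-M_T$ distinct slopes. At most $S_T$ of the faces counted by $H_T$ contain no such segment. Hence $N_T-M_T\le H_T\le N_T+S_T$, and $\E S_T=1$ by~\eqref{eq:mean}. Given $\ell$, the bound~\eqref{eq:atoms} shows that the slopes of segments $m\ne n$ agree with probability at most $K\max\{t_m,t_n\}^{-1/2}\le K(t_mt_n)^{-1/4}$. By Jensen's inequality and~\eqref{eq:mean},
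\[
\E\big[M_T^{1/2}\big]\le\E\big[\E[M_T|\ell]^{1/2}\big]\le K\,\E\sum_{n=1}^\infty t_n^{-1/4}\1_{\{t_n\ge1\}}\le K\int_1^\infty t^{-5/4}dt<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\zeta_T$ be the left-hand side of~\eqref{eq:main} with $H_T$ replaced by $N_T$ in both places. By Lemma~\ref{lem:ties}, the two vectors differ by a term that tends to $0$ in probability. It therefore suffices to find the limit of $\E e^{i\langle w,\zeta_T\rangle}$ for fixed $w=(a,b,w_1,w_2,w_3)\in\R^5$.

\textbf{Step 1.} We write the characteristic function as a product. Let $f(s,x)\coloneqq w_1x^++w_2x+w_3s\1_{\{x>0\}}$. By~\eqref{eq:SB},
\[
\langle w,\zeta_T\rangle=-c_T+\sum_{n=1}^\infty\Big(u\,d(t_n,\xi_n)+f\big(\ell_n,\xi_n/\sqrt T\big)\Big).
\]
Put $R_{s,T}\coloneqq f(s,X_{sT}/\sqrt T)$ and
\[
g_T(s)\coloneqq\E e^{iuD_{sT}+iR_{s,T}},\qquad g(s)\coloneqq\E e^{if(s,\sigma B_s)},\qquad s>0.
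\]
Conditioning on $\ell$, and applying~\eqref{eq:SB} also to the process $\sigma B$ on $[0,1]$, we obtain
\begin{equation}
\label{eq:cf}
\E e^{i\langle w,\zeta_T\rangle}=e^{-ic_T}\,\E\prod_{n=1}^\infty g_T(\ell_n),
\qquad
\E e^{i(w_1\sigma\ov B_1+w_2\sigma B_1+w_3\rho)}=\E\prod_{n=1}^\infty g(\ell_n).
\end{equation}

\textbf{Step 2.} We check the hypotheses of Lemma~\ref{lem:product}. For $s\le1$, both $\E|R_{s,T}|$ and $\E|f(s,\sigma B_s)|$ are at most $K\sqrt s$. Together with~\eqref{eq:D}, this shows that $g_T,g\in\G$. Fix $s>0$ and let $T\to\infty$. Then $uD_{sT}\to0$ in $L^1$ by~\eqref{eq:D}. Also $R_{s,T}\cid f(s,\sigma B_s)$ by the classical central limit theorem, since $f(s,\cdot)$ is continuous away from $0$. Hence $g_T(s)\to g(s)$, and the difference
\[
g_T(s)-g(s)-\big(\E e^{iuD_{sT}}-1\big)
=\E\big[e^{iuD_{sT}}\big(e^{iR_{s,T}}-1\big)\big]+1-g(s)
\]
tends to $0$. The right-hand side is at most $K\sqrt s$ in modulus for $s\le1$. Dominated convergence, the substitution $t=sT$ and Lemma~\ref{lem:face} now give
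\[
\int_0^1\big(g_T(s)-g(s)\big)\frac{ds}{s}-ic_T
=\int_0^T\big(\E e^{iuD_t}-1\big)\frac{dt}{t}-ic_T+o(1)
\to-\frac{a^2\sigma^4}{4}-\frac{b^2}{2}.
\]

\textbf{Step 3.} By Lemma~\ref{lem:product} and~\eqref{eq:cf},
\[
\E e^{i\langle w,\zeta_T\rangle}\to e^{-a^2\sigma^4/4}\,e^{-b^2/2}\,\E e^{i(w_1\sigma\ov B_1+w_2\sigma B_1+w_3\rho)},\qquad\text{as }T\to\infty.
\]
This is the characteristic function of the right-hand side of~\eqref{eq:main}, and L\'evy's continuity theorem completes the proof.
\end{proof}

\end{document}
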